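\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\s}[1]{\mathbf{#1}}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\title[A short proof of the Konvalinka--Pak theorem]
{A short proof of the Konvalinka--Pak theorem on O'Hara's algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Konvalinka and Pak extended O'Hara's partition bijection to a piecewise
translation between two real boxes, and found its exact worst-case number of
steps. We give a short, self-contained proof of their theorem. The algorithm
turns out to be a search for the least positive integer solution of a system of
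linear inequalities, and the pigeonhole principle shows that a solution exists.
As an application, we recover their complexity bounds for O'Hara's algorithm on
partitions and improve two of the lower bounds.
\end{abstract}

\maketitle

\section{Introduction}

Euler's theorem on partitions into distinct and odd parts belongs to a large
family of identities found by Andrews~\cite{A}. Remmel~\cite{R} and
Gordon~\cite{G} proved these identities bijectively by means of the involution
principle. O'Hara~\cite{O} then showed that their maps are computed by a simple
rule: as long as some part occurs too often, trade a batch of its copies for a
batch of copies of another part with the same sum.

\medskip

The rule is hardest to analyze when the trades go around a cycle. Konvalinka
and Pak~\cite{KP} treated this case, allowing real multiplicities. Their main
theorem (Theorem~\ref{main} below) says that the algorithm stops, that it maps
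one box bijectively onto another by translations, and that its longest run is
given by an explicit formula. Their scissor congruences and their complexity
bounds for cycles are all derived from it.

\medskip

The only proof of the full theorem that we know is the original one. It obtains
termination from a lemma, with two cases, which says that a trajectory never
returns to a small box. Independence of the order of steps is proved next, and
the formula then comes from classifying the integer solutions of a linear
system and identifying the one that the algorithm finds. An argument about sign
changes around the cycle is needed four separate times.

\medskip

We replace all of this with one induction. If the steps are counted starting
from one instead of zero, the algorithm becomes a search for a positive integer
solution of $A\s p<\s a-\s t$, and the search can never pass a solution
(Theorem~\ref{least}). The right side of the system is positive, so every
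positive integer vector close to the kernel of $A$ is a solution. Such a vector
exists by the pigeonhole principle, which gives termination. For integer data
there is one in the kernel itself, which gives the formula.

\medskip

The induction is not new. It is the \emph{least action principle} of
chip-firing, see Fey, Levine and Peres~\cite[\S2]{FLP} and Bond and
Levine~\cite[\S4]{BoL}, who trace the argument to Diaconis and
Fulton~\cite{DF}. The closest version is for Petri nets on a cycle with integer
weights, in Best, Devillers, Jan\v car and O\v s\v t\'adal~\cite[\S3]{BDJO},
where related results are credited to Hujsa, Berthomieu, Dal Zilio and
Le Botlan. The least positive integer vector in the kernel is familiar as the
period vector of chip-firing~\cite{BjL} and as the minimal T-invariant of a
Petri net~\cite[\S2]{BDJO}. From~\cite{KP} we keep the matrix $A$, the extremal
input $\s a-\s 1$ and the identity $A\s 1=\s a-\s b$ used there to evaluate it,
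the short arguments for parts (3) and (4), and the inversion of the map by
running it backwards (compare~\cite{K}). Our contribution is to produce a bound
for the least action principle in advance, from an approximate period, so that
termination, independence of order and the formula follow together.

\medskip

Section~\ref{defs} fixes the notation and Section~\ref{results} states the two
theorems. Section~\ref{proofs} contains the entire proof and uses no outside
results. Section~\ref{appl} is an application to partitions, and
Section~\ref{final} collects some remarks. Numbered references to~\cite{KP}
follow its arXiv version.

\bigskip

\section{Definitions and background}\label{defs}

\subsection{Two boxes}

Let $\PP$ be the set of positive integers, and fix $m\in\PP$. Coordinates of
vectors in $\R^m$ are indexed modulo $m$. An inequality between vectors, strict
or not, is meant to hold in every coordinate. We write $\s 1=(1,\ldots,1)$.

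Fix vectors $\s i,\s a,\s b\in\R^m$ with positive coordinates such that
\begin{equation}\label{balance}
 i_ja_j=i_{j+1}b_{j+1}\qquad\text{for all }j.
\end{equation}
Put $P=\{\s t\in\R^m:\s 0\le\s t<\s a\}$ and
$Q=\{\s s\in\R^m:\s 0\le\s s<\s b\}$, and let
$$c_j=a_1\cdots a_{j-1}\,b_j\cdots b_{m-1}\qquad(1\le j\le m).$$

\subsection{The continuous algorithm}

A \emph{step at $j$} changes a vector $\s s\ge\s 0$ by subtracting $b_j$ from
$s_j$ and adding $a_{j-1}$ to $s_{j-1}$. It is \emph{allowed} if $s_j\ge b_j$,
and the new vector is then nonnegative.

\begin{alg}[continuous O'Hara's algorithm~\cite{KP}]\label{alg}
Start at $\s t\in P$ and make allowed steps, in any order. When no step is
allowed, stop and output the current vector, which lies in $Q$.
\end{alg}

Define the $m\times m$ matrix $A$ by
$$(A\s x)_j=a_jx_{j+1}-b_jx_j.$$
A step at $j$ adds the $j$-th column of $A$. Thus, once the algorithm has made
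$k_j$ steps at each $j$, the current vector is $\s t+A\s k$.

\bigskip

\section{Main results}\label{results}

\subsection{The theorem of Konvalinka and Pak}

The following is Theorem~3.2 of~\cite{KP}, with all five of its parts.

\begin{thm}\label{main}
Let $\s t,\s t'\in P$.
\begin{enumerate}
\item Algorithm~\ref{alg} stops on input $\s t$. Neither its output
$\psi(\s t)$ nor its number of steps $L(\s t)$ depends on the order of the
steps.
\item The map $\psi\colon P\to Q$ is a bijection, and
$\s i\cdot(\psi(\s t)-\s t)=0$.
\item If $\s t+\s t'\in P$, then $L(\s t+\s t')\ge L(\s t)+L(\s t')$.
Consequently, $\s t'\le\s t$ implies $L(\s t')\le L(\s t)$.
\item If $\s 0\le\s t'-\s t<\s b-\psi(\s t)$, then
$\psi(\s t')-\s t'=\psi(\s t)-\s t$ and $L(\s t')=L(\s t)$.
\item If $\s a,\s b\in\PP^m$, then
$$\max_{\s t\in P}L(\s t)=\lcm(c_1,\ldots,c_m)
\Bigl(\frac1{c_1}+\cdots+\frac1{c_m}\Bigr)-m.$$
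\end{enumerate}
\end{thm}

\subsection{O'Hara's algorithm as a search for a least solution}

For $\s t\in P$, let
$$S(\s t)=\{\s p\in\PP^m: A\s p<\s a-\s t\}.$$
We deduce Theorem~\ref{main} from the following description of the algorithm.

\begin{thm}\label{least}
The set $S(\s t)$ has a least element $\s p(\s t)$ in the coordinatewise order.
Every execution of Algorithm~\ref{alg} on $\s t$ stops, having made exactly
$p_j(\s t)-1$ steps at $j$ for each $j$.
\end{thm}

\bigskip

\section{Proofs and examples}\label{proofs}

We use three properties of $A$:
\begin{equation}\label{facts}
 A\s 1=\s a-\s b,\qquad \s i\cdot A\s x=0,\qquad
 A\s x=\s 0\iff c_1x_1=\cdots=c_mx_m.
\end{equation}
The first is the definition, and the second telescopes by~\eqref{balance}. The
third holds because $c_{j+1}/c_j=a_j/b_j$ for every $j$. For $j=m$ this uses
$a_1\cdots a_m=b_1\cdots b_m$, which is the product of the
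equations~\eqref{balance}.

\subsection{Proof of Theorem~\ref{least}}

Let $\s k$ count the steps made so far, and put $\s u=\s k+\s 1$. Since
$A\s 1=\s a-\s b$, the current vector $\s s=\s t+A\s k$ satisfies
$$\s s-\s b=A\s u-(\s a-\s t).$$
So the algorithm reads as follows. Start with $\s u=\s 1$; whenever
$(A\s u)_j\ge a_j-t_j$, we may increase $u_j$ by one; stop when
$\s u\in S(\s t)$.

\medskip

\emph{If $\s p\in S(\s t)$, then $\s u\le\s p$ at all times.} This is true at
the start. Suppose that $\s u\le\s p$ and that a step at $j$ is allowed. Then
$(A\s u)_j\ge a_j-t_j>(A\s p)_j$, and therefore
$$b_j(p_j-u_j)>a_j(p_{j+1}-u_{j+1})\ge0.$$
Hence $u_j+1\le p_j$, and $\s u\le\s p$ still holds after the step.

\medskip

\emph{The set $S(\s t)$ is not empty.} By~\eqref{facts}, there is a real vector
$\s v\ge\s 1$ with $A\s v=\s 0$. Choose $0<\delta<1$ with
$\delta(\s a+\s b)<\s a-\s t$. By the pigeonhole principle, two of the vectors
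$\s v,2\s v,3\s v,\ldots$ have fractional parts that differ by less than
$\delta$ in every coordinate. Subtracting them, we get $q\in\PP$ and
$\s p\in\Z^m$ with $|p_j-qv_j|<\delta$ for all $j$. Then $\s p>\s 0$ and
$$A\s p=A(\s p-q\s v)\le\delta(\s a+\s b)<\s a-\s t.$$

\medskip

It follows that $\s u$ is bounded, so every execution stops. The final $\s u$
lies in $S(\s t)$ and is at most every element of $S(\s t)$, so it is the least
element. \qed

\subsection{Proof of Theorem~\ref{main}}

(1) By Theorem~\ref{least}, every execution stops with
$$\psi(\s t)=\s t+A(\s p(\s t)-\s 1),\qquad
L(\s t)=p_1(\s t)+\cdots+p_m(\s t)-m.$$

(2) The equation $\s i\cdot(\psi(\s t)-\s t)=0$ follows from~\eqref{facts}.
Interchange $\s a$ and $\s b$ and reverse the order of the coordinates. This
preserves~\eqref{balance}, so by~(1) we get a map $\psi'\colon Q\to P$. In the
original coordinates its steps are: if $s_{j-1}\ge a_{j-1}$, subtract $a_{j-1}$
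from $s_{j-1}$ and add $b_j$ to $s_j$. On nonnegative vectors these are exactly
the allowed steps of Algorithm~\ref{alg}, undone. An execution of either
algorithm, read backwards, is thus an execution of the other, and
$\psi'=\psi^{-1}$.

\medskip

(3) A sequence of allowed steps stays allowed when a nonnegative vector is
added to its starting point. From $\s t+\s t'$ we can therefore make the steps
of an execution on $\s t$, reaching $\psi(\s t)+\s t'$, and then those of an
execution on $\s t'$. This gives the inequality. If $\s t'\le\s t$, apply it to
the vectors $\s t'$ and $\s t-\s t'$ of $P$.

\medskip

(4) For the same reason, the steps of an execution on $\s t$ are allowed from
$\s t'$. They lead to $\psi(\s t)+\s t'-\s t<\s b$, where the algorithm stops.

\medskip

(5) Let $K=\{\s p\in\PP^m:A\s p=\s 0\}$. Then $K\subseteq S(\s t)$ for every
$\s t\in P$, with equality for $\s t=\s a-\s 1$. Indeed, an integer vector
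$A\s p<\s 1$ satisfies $A\s p\le\s 0$, and then $\s i\cdot A\s p=0$ forces
$A\s p=\s 0$. Hence $\s p(\s t)\le\s p(\s a-\s 1)=\min K$. By~\eqref{facts},
the elements of $K$ are the vectors $(C/c_1,\ldots,C/c_m)$ with $C$ a positive
common multiple of $c_1,\ldots,c_m$. The least one has
$C=\lcm(c_1,\ldots,c_m)$, and the formula for $L$ in~(1) finishes the
proof. \qed

\begin{exm}
Take $\s i=(3,4,5)$, $\s a=(4,5,3)$ and $\s b=(5,3,4)$, as
in~\cite[\S2.2]{KP}. Then $(c_1,c_2,c_3)=(15,12,20)$ and $\min K=(4,5,3)$. So
the longest execution has $3+4+2=9$ steps, and it sends $(3,4,2)$ to $(4,2,3)$.
\end{exm}

\bigskip

\section{Application: complexity on partitions}\label{appl}

The complexity bounds of~\cite{KP} now follow quickly. Nothing in this section
is needed for Theorem~\ref{main}.

\subsection{Weighted graphs}

Let $(\alpha_i)_{i\ge1}$ and $(\beta_i)_{i\ge1}$ be sequences in
$\PP\cup\{\infty\}$. Let $\varphi$ be a bijection from $\{i:\alpha_i<\infty\}$
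to $\{i:\beta_i<\infty\}$ with $i\alpha_i=\varphi(i)\beta_{\varphi(i)}$. The
graph $G_\varphi$ consists of the edges $\varphi(i)\to i$, and we give such an
edge the \emph{weight} $i\alpha_i$. Any disjoint union of directed paths and
cycles on positive integers arises in this way, provided that the weight of
each edge is a positive common multiple of its ends.

The \emph{mass} of a partition at $i$ is the sum of its parts equal to $i$.
O'Hara's algorithm starts from a partition in which each $i$ occurs fewer than
$\alpha_i$ times. A step moves mass $w$ along an edge of weight $w$ whose tail
holds at least that much, and the algorithm stops when no step is possible. Let
$\cL_\varphi(n)$ be the largest number of steps on an input of size $n$.

On a cycle $i_1,\ldots,i_m$ with $\varphi(i_j)=i_{j+1}$, this is
Algorithm~\ref{alg} applied to the multiplicities, with $a_j=\alpha_{i_j}$ and
$b_j=\beta_{i_j}$. The weights are $w_j=i_jb_j$, and $K$ is given by
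$w_1p_1=\cdots=w_mp_m$. By the proof of part~(5), the longest execution on the
cycle has
\begin{equation}\label{cycle}
 \sum_{j=1}^m\Bigl(\frac W{w_j}-1\Bigr)\ \text{ steps},\qquad
 W=\lcm(w_1,\ldots,w_m),
\end{equation}
and it occurs for an input of size less than $w_1+\cdots+w_m$.

\subsection{Upper bounds}

The cases $m=2$ and $m>2$ below give the two parts of~\cite[Theorem~3.6]{KP}.

\begin{thm}\label{upper}
Let $m\ge2$, and suppose that only finitely many cycles of $G_\varphi$ are
longer than $m$. Then
$\cL_\varphi(n)\le n(\log n+1)+mn^{m-1}+M$, where $M$ does not depend on $n$.
\end{thm}

\begin{proof}
The edges used by a finite sequence of steps form disjoint paths and cycles. On
such a path the mass moves in one direction and none enters from outside. So an
edge with tail $j$, whose weight is at least $j$, is used at most $n/j$ times.
The tails are distinct and at most $n$, so the paths contribute at most
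$n(\log n+1)$ steps.

If all edges of a cycle are used and the cycle holds mass $n'$, then all of its
weights are at most $n'$. If its length is at most $m$, it contributes at most
$m(n')^{m-1}$ steps by~\eqref{cycle}. These bounds add up to at most
$mn^{m-1}$. The longer cycles contribute a bounded amount, again
by~\eqref{cycle}.
\end{proof}

\subsection{Lower bounds}

Theorem~3.7 of~\cite{KP} has $n\log\log n$ in part~(1) below and $n^{1/3}$ as
the exponent in part~(3). Part~(1) answers a question
from~\cite[\S6.3]{KP}, using the path from that paper with a different input.
Parts~(2) and~(3) are variants of their constructions with primes.

\begin{thm}\label{lower}
Each of the following holds for some $\varphi$ and all large $n$:
\begin{enumerate}
\item $G_\varphi$ is a path and $\cL_\varphi(n)=\Omega(n\log n)$;
\item all components of $G_\varphi$ are cycles of a prescribed length $m\ge2$,
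and $\cL_\varphi(n)=\Omega(n^{m-1-\varepsilon})$ for each $\varepsilon>0$;
\item $\cL_\varphi(n)=\exp\Omega(n^{1/3}\log^{2/3}n)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $h\ge1$, take the edge $2h-1\to4h-2$ with weight $4h-2$ and the edge
$4h-2\to2h+1$ with weight $8h^2-2$. Start from $n$ parts equal to $1$, and let
$H=\lfloor(n/24)^{1/3}\rfloor$. The first $2H$ edges have total weight at most
$12H^3\le n/2$. At the end, each vertex holds less than the weight of its
outgoing edge, so each of these edges has carried mass at least $n/2$. The
number of steps is at least $\sum_{h\le H}n/(8h)=\Omega(n\log n)$.

\medskip

In (2) and (3) we leave $1$ out of the graph, so inputs can be padded with
parts equal to $1$. By~\eqref{cycle}, any cycle of total weight at most $n$
then gives $\cL_\varphi(n)\ge W/w_1-1$.

\medskip

(2) For each $h\ge1$, form a cycle on $hm+1,\ldots,hm+m$, and let $I$ be the
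product of these numbers. Give it the weights $Iq_1,\ldots,Iq_m$, where $q_j$
is a prime in $(2^{h+j-1},2^{h+j}]$, which exists by Bertrand's postulate. The
total weight is $2^{h+O(\log h)}$, while $W/w_1=q_2\cdots q_m\ge2^{h(m-1)}$.
Given $n$, take a cycle of total weight at most $n$ with
$h=\log_2n-O(\log\log n)$.

\medskip

(3) Now let $q_j$ be the $j$-th prime, so that $q_j=O(j\log j)$ by Chebyshev's
theorem. For $r=2,4,8,\ldots$, form a cycle that alternates between the primes
$q_r,\ldots,q_{2r-1}$ and the even numbers $2r,2r+2,\ldots,4r-2$. These cycles
are disjoint. Let the weight of each edge be the product of its ends. The total
weight of the cycle is $O(r^3\log r)$, while $W\ge q_r\cdots q_{2r-1}\ge r^r$.
Given $n$, take a cycle of total weight at most $n$ with
$r=\Theta((n/\log n)^{1/3})$.
\end{proof}

\bigskip

\section{Final remarks}\label{final}

\subsection{}
The approximation step in the proof of Theorem~\ref{least} is not an artifact
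of the method. Given positive reals $w_1,\ldots,w_m$ and a small
$\varepsilon>0$, take $\s i=\s 1$, $b_j=w_j$, $a_j=w_{j+1}$ and
$\s t=\s a-\varepsilon\s 1$. If the algorithm stops, it produces positive
integers $p_j$ such that $w_1p_1,\ldots,w_mp_m$ lie within $m\varepsilon$ of
one another. So any proof of termination also proves the qualitative form of
Dirichlet's theorem on simultaneous approximation.

\subsection{}
In terms of $\s k=\s p-\s 1$, Theorem~\ref{least} says that the step counts
form the least nonnegative integer vector with $\s t+A\s k<\s b$. For integer
data this contains the integer program of~\cite[Proposition~3.9]{KP}, on which
the polynomial time algorithm of that paper for fixed $m$ is based. It also
shows that the constraint $A\s k\ge-\s t$ can be dropped from the program.

\subsection{}
The number of partitions of $n$ gives the upper bound
$\cL_\varphi(n)=\exp O(\sqrt n)$. Part~(3) of Theorem~\ref{lower} narrows the
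gap noted in~\cite[\S6.2]{KP} only by a logarithmic factor in the exponent, and
we do not know the true order of growth.

\end{document}
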